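\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\sg}[1]{\lfloor #1\rceil}

\begin{document}

\title[Sharp $L^p$ decay for the 1D damped wave equation]{Sharp $L^p$ decay, $1\le p\le\infty$, for the 1D wave equation with nonlinear localized damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a string with fixed ends, damped by a nonlinear feedback $a(x)g(z_t)$ that acts on a set of positive measure.

We first bound the $W^{1,p}_0\times L^p$ norm of the solutions by the solution of a scalar differential equation, for every $p\in[1,\infty]$, with constants independent of $p$ and of the data. This removes the loss in the decay rates of Chitour, Kafnemer, Martinez and Mebkhout, and covers both endpoint exponents.

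We next prove lower bounds. If $g$ vanishes at order $q>1$ at the origin, then every nonzero solution decays exactly like $t^{-1/(q-1)}$. For $z_{tt}-z_{xx}+|z_t|^{q-1}z_t=0$, the energy of every nonzero finite energy solution is asymptotic to a positive multiple of $t^{-2/(q-1)}$. This answers two questions of Haraux in one space dimension.

The proofs use doubly stochastic operators, a study of level sets along characteristics, and averaging.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the exact rate of decay of the solutions of
\begin{equation}\label{wave}
\begin{cases}
z_{tt}-z_{xx}+a(x)g(z_t)=0, & (t,x)\in\R_+\times(0,1),\\
z(t,0)=z(t,1)=0, & t\in\R_+,\\
(z,z_t)(0,\cdot)=Z_0=(z_0,z_1).
\end{cases}
\end{equation}
The coefficient $a\ge0$ may vanish on most of the interval, and $g(s)$ has the sign of $s$. The state $Z(t)=(z(t,\cdot),z_t(t,\cdot))$ is measured in
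$$X_p:=\{u\in W^{1,p}(0,1):u(0)=u(1)=0\}\times L^p(0,1),\qquad 1\le p\le\infty .$$
For finite $p$, the corresponding energy is
$$E_p(t):=\frac1p\int_0^1|z_x+z_t|^p+|z_x-z_t|^p\,dx .$$

Chitour, Kafnemer, Martinez and Mebkhout \cite{CKMM} estimated $E_p$ for $1<p<\infty$ and a wide class of functions $g$. When $|g(s)|$ is of size $|s|^q$ near $0$, with $q>1$, their result reads
\begin{equation}\label{old}
E_p(t)\le C_\delta(E_p(0))\,t^{-\frac p{q-1}+\delta}\qquad\text{for all }\delta>0,\ t\ge1 .
\end{equation}
They asked whether $\delta$ can be removed, and what happens for $p=1$ and $p=\infty$. Their evidence for the exponent $p/(q-1)$ comes from boundary damping. For interior damping, its optimality is an older question, which Haraux lists as open even for $p=2$ and constant $a$ \cite[Problem 4.1]{Har15}.

We answer these questions for \eqref{wave}. The statements come first, and a discussion of the literature follows them.

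\section{Main results}

\subsection{Assumptions}\hfill

Three hypotheses will be used.

\smallskip
$\mathbf{(A)}$ $a\in L^\infty(0,1)$, $a\ge0$, and $\bar a:=\int_0^1a\,dx>0$.

\smallskip
$\mathbf{(G)}$ $g:\R\to\R$ is globally Lipschitz, and there are $\beta>0$ and a continuous nondecreasing function $H:(0,\infty)\to(0,\infty)$ such that
$$\forall s\ne0,\qquad H(|s|)\le \frac{g(s)}s\le\beta .$$

$\mathbf{(G_q)}$ $g:\R\to\R$ is globally Lipschitz, $q>1$, and there are $0<\alpha\le\beta$ such that
$$\forall s\neq0,\qquad \alpha\min(|s|,1)^{q-1}\le\frac{g(s)}s\le\beta\min(|s|,1)^{q-1}.$$

The function $g$ need not be monotone or odd. Hypothesis $\mathbf{(G)}$ holds for every globally Lipschitz $g$ with $sg(s)>0$ for $s\ne0$ and $\liminf_{|s|\to\infty}g(s)/s>0$, since one can take
\begin{equation}\label{Hinf}
H(s)=\inf_{|s'|\ge s}\frac{g(s')}{s'} .
\end{equation}
Thus $\mathbf{(A)}$ and $\mathbf{(G)}$ follow from the assumptions of the stability theorems of \cite{CKMM}. Throughout, $B:=\beta\|a\|_\infty$ and $\sg{s}^q:=\operatorname{sgn}(s)|s|^q$.

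\subsection{Functional framework and well-posedness}\hfill

For $Z=(u,v)\in X_p$ we use the norm
$$\|Z\|_p:=\Big(\frac12\int_0^1|u'+v|^p+|u'-v|^p\,dx\Big)^{1/p},\qquad \|Z\|_\infty:=\max_\pm\|u'\pm v\|_{L^\infty}.$$
It is nondecreasing in $p$, and $E_p(t)=\frac2p\|Z(t)\|_p^p$. In particular $E_2=\int_0^1z_x^2+z_t^2\,dx$.

\begin{Definition}
A solution of \eqref{wave} is a function $z\in C(\R_+;W^{1,1}_0)\cap C^1(\R_+;L^1)$ that takes the initial values and satisfies the equation in the sense of distributions.
\end{Definition}

\begin{Proposition}\label{wp}
Assume $\mathbf{(A)}$ and $\mathbf{(G)}$, and let $1\le p\le\infty$. Each $Z_0\in X_p$ generates a unique solution, and $t\mapsto\|Z(t)\|_p$ is nonincreasing. For each $T\geq 0$, the map $Z_0\mapsto Z(T)$ is a bijection of $X_p$ that fixes $0$.
\end{Proposition}

Facts of this kind are known, see \cite{Har09,CMP,CN,CKMM}. We include the short proof because it sets up our notation.

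\subsection{Stability results}\hfill

\subsubsection{Upper bounds for $p\in[1,\infty]$}\hfill

For $r>0$, let $S_r$ solve $S'=-S\,H(S)$, $S(0)=r$. Equivalently,
\begin{equation}\label{Sr}
\int_{S_r(t)}^r\frac{ds}{sH(s)}=t .
\end{equation}
The quantity $S_r(t)$ is positive, is strictly increasing in $r$, and decreases to $0$ as $t\to\infty$.

\begin{Theorem}\label{upper}
Assume $\mathbf{(A)}$ and $\mathbf{(G)}$. There are $C,c>0$, depending only on $a$ and $\beta$, such that for every $p\in[1,\infty]$ and every nonzero $Z_0\in X_p$,
\begin{equation}\label{main}
\forall t\ge0,\qquad \|Z(t)\|_p\le C\,S_r(ct),\qquad\text{where } r=\|Z_0\|_p .
\end{equation}
\end{Theorem}

\begin{Corollary}\label{cor}
Assume $\mathbf{(A)}$ and $\mathbf{(G)}$, and let $Z_0\in X_p$, $1\le p\le\infty$. In the following statements, $C$ and $\omega>0$ are independent of $p$ and $Z_0$, while $t_0$ may depend on $\|Z_0\|_p$.

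(i) If $\liminf_{s\to0}g(s)/s>0$, then $\|Z(t)\|_p\le Ce^{-\omega t}\|Z_0\|_p$ for $t\ge0$.

(ii) Suppose that $|g(s)|\ge g_0(|s|)$ near $0$, where $g_0(s)/s$ is continuous and increasing for small $s>0$ and tends to $0$ with $s$. Then
$$\forall t\ge t_0,\qquad\|Z(t)\|_p\le C\,g_0^{-1}(1/t).$$

(iii) If $|g(s)|\ge\alpha|s|^q$ on $[-1,1]$, with $\alpha>0$ and $q>1$, then
$$\forall t\ge t_0,\qquad\|Z(t)\|_p\le C\,t^{-1/(q-1)}.$$
\end{Corollary}

\noindent\underline{The two examples of \cite{CKMM}.} For every $p\in[1,\infty)$ and large $t$, we get the following.
\begin{itemize}
\item If $g_0(s)=\alpha s^q$ with $q>1$, then $E_p(t)\le C\,t^{-p/(q-1)}$. This is \eqref{old} with $\delta=0$.
\item If $g_0(s)=\alpha e^{-\alpha/s^q}$ with $q>0$, then $E_p(t)\le C(\ln t)^{-p/q}$. In \cite{CKMM} this is proved for $1<p<2$, and with a loss in the exponent for $p>2$.
\end{itemize}

\subsubsection{Optimality of the upper bounds}\hfill

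When $H$ also controls $g$ from above, only the constants in \eqref{main} can be improved.

\begin{Theorem}\label{sharp}
Assume $\mathbf{(A)}$, $\mathbf{(G)}$, and $g(s)/s\le L\,H(L|s|)$ for some $L\ge1$ and all $s\ne0$. Put $c_1:=L\|a\|_\infty$. For all $p\in[1,\infty]$, $r>0$ and $t\ge0$,
\begin{equation}\label{twosided}
L^{-1}S_r(c_1t)\le\sup_{\|Z_0\|_p\le r}\|Z(t)\|_p\le C\,S_r(ct).
\end{equation}
Moreover, every solution with $\|Z_0\|_\infty=r$ satisfies $\|Z(t)\|_\infty\ge L^{-1}S_r(c_1t)$.
\end{Theorem}

With the choice \eqref{Hinf}, the extra assumption holds as soon as $g$ is odd and $g(s)/s$ is nondecreasing on some interval $(0,\eta]$: take $L=\beta/H(\eta)$. This covers both examples above when $g$ is odd and equal to $g_0$ near $0^+$.

For feedbacks of polynomial order, the rate is attained by every solution and in every norm.

\begin{Theorem}\label{exact}
Assume $\mathbf{(A)}$ and $\mathbf{(G_q)}$. Let $1\le p\le\infty$ and $Z_0\in X_p$, $Z_0\ne0$.

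(i) With a constant $C$ depending only on $a$ and $g$,
\begin{equation}\label{order}
0<\liminf_{t\to\infty}t^{\frac1{q-1}}\|Z(t)\|_1\le\limsup_{t\to\infty}t^{\frac1{q-1}}\|Z(t)\|_p\le C .
\end{equation}

(ii) Suppose also that $p\ge2$, and that $g(s)=\alpha_0\sg s^q+O(|s|^{q+\kappa})$ as $s\to0$, for some $\alpha_0,\kappa>0$. Then
\begin{equation}\label{limit}
\lim_{t\to\infty}t^{\frac2{q-1}}E_2(t)\quad\text{exists and belongs to }(0,\infty).
\end{equation}
\end{Theorem}

\subsubsection{The pure power feedback}\hfill

The function $g(s)=\sg s^q$ is not globally Lipschitz. For it we rely on the following classical facts \cite{Bre,Har87}. Problem \eqref{wave} generates a continuous contraction semigroup on $X_2$. Data in $Y_2:=(H^2\cap H^1_0)\times H^1_0$ give strong solutions, which satisfy $Z\in L^\infty(\R_+;Y_2)\cap W^{1,\infty}(\R_+;X_2)$.

\begin{Theorem}\label{power}
Assume $\mathbf{(A)}$, and let $g(s)=\sg s^q$ with $q>1$. Let $Z_0\in X_2$ be nonzero. Suppose that $\operatorname{ess\,inf}a>0$, or that $Z_0\in X_\infty$. Then $Z(t)\in X_\infty$ for every $t>0$, property \eqref{limit} holds, and
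$$0<\liminf_{t\to\infty}t^{\frac1{q-1}}\|Z(t)\|_1\le\limsup_{t\to\infty}t^{\frac1{q-1}}\|Z(t)\|_\infty<\infty .$$
\end{Theorem}

\subsection{Organization of the paper}\hfill

\begin{itemize}
\item Section \ref{s-lit} reviews related work and lists what is left open.
\item Section \ref{s-wp} transfers \eqref{wave} to a circle and proves Proposition \ref{wp}.
\item Sections \ref{s-upper} to \ref{s-power} prove Theorems \ref{upper} to \ref{power}, in this order.
\end{itemize}

\section{Comparison with earlier results}\label{s-lit}

\subsection{The $L^2$ framework}\hfill

The upper bound $E_2(t)=O(t^{-2/(q-1)})$ is classical, see Nakao \cite{Nak} and Haraux and Zuazua \cite{HZ}. General feedbacks were treated by Lasiecka and Tataru \cite{LT}, who compare the energy with the solution of a scalar differential equation, by Martinez \cite{Mar}, and by Alabau-Boussouira \cite{AB05}. For linear localized damping, Coron \cite{Cor} has recently constructed a strict Lyapunov function.

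For boundary damping, matching lower bounds are due to Vancostenoble and Martinez \cite{VM}; see also \cite{CMM}. These rest on explicit formulas for the solution. For interior damping with constant $a$ and $g(s)=\sg s^q$, Haraux \cite{Har09} proved $E_2(t)\ge c(1+t)^{-3/(q-1)}$ for nonzero regular solutions. Other lower estimates can be found in \cite{AB10}.

Problem 4.1 of \cite{Har15} asks whether some solution has energy of exact order $t^{-2/(q-1)}$, and whether some solution does not. Haraux and Tebou \cite{HT} noted in 2022 that optimality was not known for any nontrivial solution, and we know of no later answer. On an interval, Theorem \ref{power} shows that all nonzero solutions have this order, and gives an asymptotic equivalent.

\subsection{The $L^p$ framework}\hfill

The monotonicity of $E_p$, and decay estimates for regular data, are due to Haraux \cite{Har09}. Chitour, Marx and Prieur \cite{CMP} obtained semi-global exponential stability when $g'(0)>0$.

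For linear damping and $1<p<\infty$, exponential decay was proved in \cite{KMJC}, and by Chitour and Nguyen \cite{CN} for time-dependent coefficients. Applied to the coefficient $a\,g(z_t)/z_t$, the result of \cite{CN} already gives Corollary \ref{cor}(i) for each fixed $p\in(1,\infty)$, if $a$ is bounded away from zero on an interval. What we add to that statement is the endpoint cases, the uniformity in $p$, and measurable damping sets.

Decay for $p=\infty$ is studied in \cite{AAD,AA} for damping that acts on the whole interval, and in \cite{KMJC,GSS} for constant linear damping. For localized damping with $g'(0)=0$, the closest results are \cite[Theorems 2.4 and 2.5]{CKMM}, which are proved with multipliers.

Several of our tools are borrowed.
\begin{itemize}
\item The probabilistic reading of the damped wave equation goes back to Goldstein and to Kac \cite{Kac}. Doubly stochastic matrices are used in \cite{AAD}.
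\item Lemma \ref{key} is a variant of Doeblin's argument, which Evans and Moyano \cite{EM} applied to kinetic equations with localized collisions. The point here is to obtain a rate proportional to a lower bound on the damping that tends to zero, while the upper bound stays fixed.
\item Viewing \eqref{wave} as a linear time-varying equation is done in \cite{CMP}. Cutting the velocities at a time-dependent level is an idea of \cite{Mar}, also used in \cite{CKMM}.
\item The proof of \eqref{limit} combines averaging for weakly nonlinear waves, carried out formally in \cite{CK}, with a Lyapunov functional in self-similar variables, as in \cite{BH}.
\item Lemma \ref{smooth} is related to the absorption of singularities by superlinear dissipation observed by Rauch and Reed \cite{RR}.
\end{itemize}

\subsection{Open questions}\hfill

The following points are not settled here.
\begin{itemize}
\item For flat feedbacks such as $e^{-1/s^q}$ and for $p<\infty$, our lower bound concerns only the supremum in \eqref{twosided}. Does every nonzero solution have this rate?
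\item We prove that the rescaled energy converges. Does $t^{1/(q-1)}z$ approach a single undamped wave?
\item Theorem \ref{power} does not cover data outside $X_\infty$ when the damping is localized.
\item Our method does not apply to Haraux's problem in dimension two or more.
\end{itemize}

\section{Well-posedness}\label{s-wp}

\subsection{Riemann invariants on the circle}\hfill

Let $\T=\R/2\mathbb Z$, with the probability measure $d\mu=dy/2$. For functions on $\T$, the symbols $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ refer to $\mu$. We write $L^p_0$ for the subspace of $L^p(\T)$ made of functions with mean zero.

Extend $z$ to an odd $2$-periodic function of $x$, and $a$ to an even one. The function $u=z_x+z_t$ contains both Riemann invariants, because $u(t,-x)=(z_x-z_t)(t,x)$. The map $Z(t)\mapsto u(t,\cdot)$ is an isometry from $X_p$ onto $L^p_0$. Its inverse is given by $z(t,x)=\frac12\int_{-x}^xu(t,\cdot)$ and $z_t(t,x)=\frac12(u(t,x)-u(t,-x))$.

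The extended function solves
$$z_{tt}-z_{xx}+a(x)\tilde g(x,z_t)=0\quad\text{on }(0,\infty)\times\T,$$
where $\tilde g(x,s)=g(s)$ for $x\in(0,1)$ and $\tilde g(x,s)=-g(-s)$ for $x\in(-1,0)$. Indeed, only the odd part of a test function contributes. That part vanishes at $x=0$ and $x=1$, and so can be cut off near these points with bounded first derivatives.

We follow the characteristics by setting
$$w(t,y):=u(t,y-t),\qquad R_tf(y):=f(2t-y),\qquad w^*(t):=R_tw(t).$$
Then
\begin{equation}\label{dict}
\|w(t)\|_p=\|Z(t)\|_p,\qquad v(t,y):=\tfrac12(w-w^*)(t,y)=z_t(t,y-t).
\end{equation}
Problem \eqref{wave} is equivalent to the following equation for $w\in C(\R_+;L^1_0)$:
\begin{equation}\label{ode}
w_t=-\mathcal G(t,w),\qquad \mathcal G(t,f)(y):=a(y-t)\,\tilde g\Big(y-t,\frac{f(y)-R_tf(y)}2\Big).
\end{equation}
We always take the representative $w(t,y)=w(0,y)+\int_0^tw_t(\tau,y)\,d\tau$, which is absolutely continuous in $t$ for almost every $y$.

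\subsection{The associated linear equation}\hfill

Call $b$ \emph{admissible} if it is measurable on $\R_+\times\T$, even in $x$, and $0\le b\le B$. Put $k(t,y)=\frac12b(t,y-t)$, so that $R_tk(t)=k(t)$, and consider
\begin{equation}\label{lin}
w_t=k(t)\,(R_tw-w).
\end{equation}
The operator on the right has norm at most $B$ on each $L^p$. Picard iteration therefore defines an evolution operator $U_b(t,s)$, and Duhamel's formula holds. Time integrals are taken in $L^1$.

A linear operator $P$ on $L^1(\T)$ is \emph{doubly stochastic} if it preserves nonnegativity, $P1=1$, and $\int Pf\,d\mu=\int f\,d\mu$ for all $f$. Such an operator has norm one on $L^1$ and on $L^\infty$, hence on every $L^p$, and it maps $L^p_0$ into itself.

\begin{Lemma}\label{markov}
If $b$ is admissible and $t\ge s\geq0$, then $U_b(t,s)$ is doubly stochastic. Moreover, for $f\ge0$,
\begin{equation}\label{minor}
U_b(t,s)f\ge e^{-B(t-s)/2}\int_s^tk(\tau)R_\tau f\,d\tau .
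\end{equation}
\end{Lemma}

\begin{proof}
The function $F(t)=e^{B(t-s)/2}U_b(t,s)f$ satisfies
$$F(t)=f+\int_s^t\Big[\Big(\frac B2-k(\tau)\Big)F(\tau)+k(\tau)R_\tau F(\tau)\Big]d\tau .$$
Both coefficients are nonnegative. If $f\ge0$, the Picard iterates starting from $f$ increase to $F$, and the first iterate gives \eqref{minor}. Constants solve \eqref{lin}. Finally, the mean is conserved, because $\int kR_tw\,d\mu=\int(R_tk)w\,d\mu=\int kw\,d\mu$.
\end{proof}

\subsection{Proof of Proposition \ref{wp}}\hfill

The map $\mathcal G(t,\cdot)$ vanishes at $0$ and is Lipschitz on every $L^p$, uniformly in $t$. Since translations act continuously on $L^1$, the map $\mathcal G$ is continuous from $\R\times L^1$ to $L^1$. Its values have mean zero, because $R_t\mathcal G(t,f)=-\mathcal G(t,f)$.

Hence \eqref{ode} has a unique solution in $L^1_0$, forward and backward from any time. If the datum is in $L^p$, the Picard iterates are bounded in $L^p$ on bounded time intervals, and so is their limit. This proves existence, uniqueness and bijectivity.

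Given a solution, define for $x\in(0,1)$
\begin{equation}\label{b}
b(t,x):=a(x)\frac{g(z_t(t,x))}{z_t(t,x)},
\end{equation}
with $b=0$ where $z_t=0$, and extend $b$ to an even periodic function of $x$. Then $b$ is admissible and $w(t)=U_b(t,s)w(s)$. By Lemma \ref{markov}, the norms are nonincreasing. \qed

\section{Proof of Theorem \ref{upper}}\label{s-upper}

\subsection{The key linear estimate}\hfill

Define
$$\Lambda:=\frac{\|a\|_\infty}{\bar a},\qquad \sigma:=\max\Big\{\frac12,\ \sup_{n\ge1}\frac1{\bar a}\Big|\int_0^1a(x)\cos(2\pi nx)\,dx\Big|\Big\}.$$
Each term of the supremum is smaller than $1$, and these terms tend to $0$ by the Riemann--Lebesgue lemma. Thus $\sigma<1$. Put
$$C_0:=4e\Lambda^2,\qquad c_0:=\tfrac12(1-\sigma)e^{-B}\bar a .$$

\begin{Lemma}\label{key}
Let $\gamma:\R_+\to\R_+$ be continuous and nonincreasing. Let $b$ be admissible, with $b(t,x)\ge\gamma(t)a(x)$. Then for all $p\in[1,\infty]$, $f\in L^p_0$ and $t\ge s\ge0$,
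$$\|U_b(t,s)f\|_p\le C_0\exp\Big(-c_0\int_s^t\gamma(\tau)\,d\tau\Big)\|f\|_p .$$
\end{Lemma}

The proof is postponed to Section \ref{s-key}.

\subsection{Proof of Theorem \ref{upper} assuming Lemma \ref{key}}\hfill

We prove a finer statement, which will be needed again in Section \ref{s-exact}. It says that a solution is uniformly small, up to a remainder that decays much faster.

\begin{Lemma}\label{split}
Assume $\mathbf{(A)}$ and $\mathbf{(G)}$. Let $r>0$, $N\ge2$ and $\lambda(t):=S_r(c_0t/N)$. If $Z_0\in X_p$, then $w=w^\flat+w^\sharp$, where for all $t\ge0$
$$\|w^\flat(t)\|_\infty\le C_1\lambda(t),\qquad \|w^\sharp(t)\|_p\le C_0\Big(\frac{\lambda(t)}r\Big)^N\|Z_0\|_p ,$$
and $C_1:=2C_0\|a\|_\infty/c_0$.
\end{Lemma}

\begin{proof}
Let $\gamma:=H(\lambda)$. This function is continuous, nonincreasing and at most $\beta$. From $\lambda'=-\frac{c_0}N\gamma\lambda$ we get
\begin{equation}\label{expo}
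\exp\Big(-c_0\int_s^t\gamma\Big)=\Big(\frac{\lambda(t)}{\lambda(s)}\Big)^N .
\end{equation}
Let $b$ be given by \eqref{b}, and let $\tilde b:=\max(b,\gamma a)$. Then $\tilde b$ satisfies the assumptions of Lemma \ref{key}, and
$$w_t=\tfrac12\tilde b(t,y-t)(R_tw-w)+h,\qquad h(t,y):=\big[(\tilde b-b)z_t\big](t,y-t).$$
Where $|z_t|\ge\lambda(t)$, hypothesis $\mathbf{(G)}$ gives $b\ge\gamma a$, so that $\tilde b=b$. Elsewhere $0\le\tilde b-b\le\gamma a$. Therefore
$$\|h(t)\|_\infty\le\|a\|_\infty\gamma(t)\lambda(t)=-\frac{N\|a\|_\infty}{c_0}\lambda'(t).$$
Moreover $h(t)$ has mean zero, because $(\tilde b-b)z_t$ is odd in $x$.

By Duhamel's formula, $w$ is the sum of
$$w^\sharp(t):=U_{\tilde b}(t,0)w(0)\qquad\text{and}\qquad w^\flat(t):=\int_0^tU_{\tilde b}(t,s)h(s)\,ds .$$
The bound on $w^\sharp$ follows from Lemma \ref{key} and \eqref{expo}. For $w^\flat$ we apply Lemma \ref{key} in $L^\infty_0$:
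$$\|w^\flat(t)\|_\infty\le\frac{NC_0\|a\|_\infty}{c_0}\,\lambda(t)^N\int_0^t\frac{-\lambda'(s)}{\lambda(s)^N}\,ds\le\frac N{N-1}\,\frac{C_0\|a\|_\infty}{c_0}\,\lambda(t).$$
Since $N\geq2$, this is at most $C_1\lambda(t)$.
\end{proof}

Now take $N=2$ and $r=\|Z_0\|_p$. Since $\lambda\le r$, we obtain
$$\|Z(t)\|_p\le(C_0+C_1)\,S_r(c_0t/2),$$
which is \eqref{main}. \qed

\subsection{Proof of Corollary \ref{cor}}\hfill

In case (i), hypothesis $\mathbf{(G)}$ holds with a constant function $H$, and $S_r(t)=re^{-Ht}$.

In general, if $r>1$, then $S_r$ reaches the value $1$ within time $\ln r/H(1)$. So there is $c'\in(0,1]$, independent of $p$ and $Z_0$, such that
\begin{equation}\label{forget}
\|Z(t)\|_p\le C\,S_1(c't)\qquad\text{for }t\ge t_0(\|Z_0\|_p).
\end{equation}

In case (iii), after decreasing $\alpha$, we may take $H(s)=\alpha\min(s,1)^{q-1}$. The claim follows from \eqref{forget} and
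\begin{equation}\label{Spower}
S_1(t)=\big(1+\alpha(q-1)t\big)^{-1/(q-1)} .
\end{equation}

In case (ii), take $H$ as in \eqref{Hinf}. Then $H(s)\ge H_0(s):=g_0(s)/s$ for small $s$. With $S=S_1(c't)$ and $t$ large, \eqref{Sr} gives
\begin{equation}\label{log}
c't\le\frac{\ln(1/S)}{H_0(S)}\le\frac1{g_0(S)} .
\end{equation}
Since $H_0$ increases, $g_0(c'S)\le c'g_0(S)\le1/t$. Hence $S\le g_0^{-1}(1/t)/c'$. \qed

\begin{Remark}{\rm
Theorem 2.4 of \cite{CKMM} also contains the bounds $E_p(t)\le Cs^{-m(p-\delta)}$, where $m\ge1$ and $t=2s/H_0((2s)^{-m})$. These hold with $\delta=0$ as well. Indeed, if $S>(2s)^{-m}$, the first inequality in \eqref{log} gives $2c's\le m\ln(2s)$, which is false for large $s$.}
\end{Remark}

\subsection{Proof of Lemma \ref{key}}\label{s-key}\hfill

\underline{An averaging operator.} Let
$$Kf(y):=\frac1{2\bar a}\int_{-1}^1a(x)f(y-2x)\,dx .$$
This operator is doubly stochastic, and it multiplies $e^{i\pi ny}$ by $\bar a^{-1}\int_0^1a(x)\cos(2\pi nx)\,dx$. Using $\int_{-1}^1|f(y-2x)|\,dx=2\|f\|_1$ and Parseval's identity, we get
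\begin{equation}\label{K}
\|Kf\|_\infty\le\Lambda\|f\|_1\quad(f\in L^1),\qquad \|Kf\|_2\le\sigma\|f\|_2\quad(f\in L^2_0).
\end{equation}

\underline{One period.} For $j\ge1$ put $s_j=s+2j$ and $P_j=U_b(s_j,s_j-2)$. Let $f\ge0$. By \eqref{minor} and the substitution $x=y-\tau$,
$$P_jf(y)\ge\frac{e^{-B}\gamma(s_j)}2\int_{s_j-2}^{s_j}a(y-\tau)f(2\tau-y)\,d\tau=\theta_jKf(y),$$
where $\theta_j:=e^{-B}\bar a\gamma(s_j)$. From $\gamma a\le b\le B$ we get $\bar a\gamma\le B$, so $\theta_j\le Be^{-B}<1$. Consequently
$$P_j=\theta_jK+(1-\theta_j)Q_j ,$$
where $Q_j$ is doubly stochastic.

\underline{Many periods.} Let $n$ be the integer part of $(t-s)/2$. Expand $P_n\cdots P_1$ into $2^n$ products of the operators $K$ and $Q_j$. We claim that a product with $i$ factors $K$ has norm at most $4\Lambda^2\sigma^i$ on $L^p_0$.

This is clear for $i\le1$, because $\Lambda\ge1$ and $\sigma\ge\frac12$. Let $i\ge2$, and recall that the $Q_j$ are contractions of $L^1_0$, $L^2_0$ and $L^\infty_0$. By \eqref{K}, the first factor $K$ maps $L^1_0$ to $L^2_0$ with norm at most $\Lambda$. Each of the next $i-2$ has norm at most $\sigma$ on $L^2_0$. The last one maps $L^2_0$ to $L^\infty_0$ with norm at most $\Lambda$. The product therefore maps $L^1_0$ to $L^\infty_0$ with norm at most $\Lambda^2\sigma^{i-2}$. The claim follows, since $\|\cdot\|_1\le\|\cdot\|_p\le\|\cdot\|_\infty$.

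We sum the products with their weights, and use that $U_b(t,s+2n)$ is a contraction:
$$\|U_b(t,s)\|_{L^p_0\to L^p_0}\le4\Lambda^2\prod_{j=1}^n(1-\theta_j+\sigma\theta_j)\le4\Lambda^2\exp\Big(-2c_0\sum_{j=1}^n\gamma(s_j)\Big).$$
As $\gamma$ is nonincreasing,
$$2\sum_{j=1}^n\gamma(s_j)\ge\int_{s+2}^{s+2n+2}\gamma\ge\int_s^t\gamma-2\gamma(s).$$
Finally $2c_0\gamma(s)\le Be^{-B}\le1$, and the lemma follows. \qed

\section{Proof of Theorem \ref{sharp}}\label{s-sharp}

Let $Z_0\in X_\infty$ be nonzero, and put $M(t):=L\|w(t)\|_\infty$. By Proposition \ref{wp}, $M$ is positive and nonincreasing. Since $|v|\le M/L$, equation \eqref{ode} gives $|w_t|\le\|a\|_\infty MH(M)$. Hence $M$ is Lipschitz, and $M'\ge-c_1MH(M)$ almost everywhere. Dividing by $MH(M)$, integrating, and comparing with \eqref{Sr}, we find
\begin{equation}\label{Mlow}
M(t)\ge S_{M(0)}(c_1t).
\end{equation}
As $M(0)\ge\|Z_0\|_\infty$, this proves the last assertion of the theorem.

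Now fix $r>0$ and $T\ge0$. By Proposition \ref{wp}, there is $Z_0\in X_\infty$ such that
$$w(T,y)=L^{-1}S_r(c_1T)\operatorname{sgn}y\qquad\text{for }y\in(-1,1).$$
For this solution, \eqref{Mlow} reads $S_r(c_1T)\ge S_{M(0)}(c_1T)$. Thus $\|Z_0\|_p\le M(0)\le r$, while $\|Z(T)\|_p=L^{-1}S_r(c_1T)$ for every $p$. This is the left inequality in \eqref{twosided}. The right one follows from Theorem \ref{upper}. \qed

\section{Proof of Theorem \ref{exact}}\label{s-exact}

Put $\nu:=1/(q-1)$, so that $\nu q=\nu+1$, and $I_n:=[2n,2n+2]$. The upper bound in \eqref{order} is Corollary \ref{cor}(iii).

Apply Lemma \ref{split} with $H(s)=\alpha\min(s,1)^{q-1}$, $r=1$ and $N=2q$. By \eqref{Spower}, there is a constant $D$, depending on the solution, such that $w=w^\flat+w^\sharp$ with
\begin{equation}\label{dec}
\|w^\flat(t)\|_\infty\le Dt^{-\nu},\qquad\|w^\sharp(t)\|_p\le Dt^{-\nu-2}\qquad(t\ge1).
\end{equation}

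\subsection{The key estimate along characteristics}\hfill

Let
$$\phi(s):=\min(|s|^q,|s|),\qquad\Phi(t):=\int_\T\phi(w(t))\,d\mu .$$
The function $\phi$ is $q$-Lipschitz and increases with $|s|$. The next lemma limits the amplitude that a characteristic can lose during one period.

\begin{Lemma}\label{persist}
There is $C_2$, depending only on $q$ and $B$, such that for all $n\ge0$, all $\ell>0$ and almost every $y$,
$$|w(2n,y)|\ge\ell\quad\Longrightarrow\quad|w(2n+2,y)|\ge\ell-C_2\big(\ell^q+\Phi(2n+2)\big).$$
\end{Lemma}

\subsection{Proof of part (i) assuming Lemma \ref{persist}}\hfill

By Proposition \ref{wp}, $w(2)\ne0$. So we can fix $\varepsilon>0$ with
$$3C_2\varepsilon^{q-1}\le\nu2^{-\nu-1}\qquad\text{and}\qquad2\varepsilon^q<\Phi(2).$$
For $n\ge1$ define
$$\ell_n:=\varepsilon n^{-\nu},\qquad\Omega_n:=\{y\in\T:|w(2n,y)|\ge\ell_n\}.$$
By the mean value theorem and the choice of $\varepsilon$,
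\begin{equation}\label{gap}
\ell_n-\ell_{n+1}\ge\varepsilon\nu(2n)^{-\nu-1}\ge3C_2\ell_n^q .
\end{equation}
We shall show that $\mu(\Omega_n)$ stays away from $0$. To this end, let
$$\mathcal N:=\{n\ge1:\Phi(2n)>2\ell_n^q\},$$
and note that $1\in\mathcal N$.

\underline{For indices in $\mathcal N$, the level set is large.} Let $n\in\mathcal N$. Outside $\Omega_n$ we have $\phi(w(2n))\le\ell_n^q$, so $\mu(\Omega_n)>0$. On $\Omega_n$ we use $\phi(w)\le|w^\flat|^q+q|w^\sharp|$. With \eqref{dec}, this gives
$$2\ell_n^q<\Phi(2n)\le\ell_n^q+D^qn^{-\nu-1}\mu(\Omega_n)+qDn^{-\nu-2}.$$
Hence $\mu(\Omega_n)\ge D^{-q}(\varepsilon^q-qD/n)$, which exceeds $\frac12(\varepsilon/D)^q$ for all but finitely many $n$. Therefore
$$\mu_0:=\inf_{n\in\mathcal N}\mu(\Omega_n)>0 .$$

\underline{For the other indices, the level set does not shrink.} Let $n\geq1$ and $n+1\notin\mathcal N$. Then $\Phi(2n+2)\le2\ell_{n+1}^q\le2\ell_n^q$. By Lemma \ref{persist} and \eqref{gap}, almost every $y\in\Omega_n$ satisfies
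$$|w(2n+2,y)|\ge\ell_n-3C_2\ell_n^q\ge\ell_{n+1}.$$
Thus $\mu(\Omega_{n+1})\ge\mu(\Omega_n)$.

\underline{Conclusion.} By induction, $\mu(\Omega_n)\ge\mu_0$ for all $n\ge1$. It follows that $\|w(2n)\|_1\ge\mu_0\varepsilon n^{-\nu}$. Since $\|w(t)\|_1$ is nonincreasing, the lower bound in \eqref{order} is proved. \qed

\subsection{Proof of Lemma \ref{persist}}\hfill

Since $|v|\le\max(|w|,|w^*|)$, hypothesis $\mathbf{(G_q)}$ gives
\begin{equation}\label{wt}
|w_t|\le B\phi(v)\le B\big(\phi(w)+\phi(w^*)\big).
\end{equation}
As $\phi$ is $q$-Lipschitz, we deduce $\|\partial_t\phi(w(t))\|_1\le2qB\,\Phi(t)$. By Gronwall's lemma, $\Phi(t)\le e^{4qB}\Phi(2n+2)$ on $I_n$.

Consider
$$\Psi(y):=\phi(w(2n+2,y))+\int_{I_n}|\partial_t\phi(w(t,y))|\,dt .$$
For almost every $y$ we have $\sup_{t\in I_n}\phi(w(t,y))\le\Psi(y)$. Moreover $\|\Psi\|_1\le C'\Phi(2n+2)$, with $C'=1+4qBe^{4qB}$. When $t$ runs through $I_n$, the point $2t-y$ goes twice around the circle. Hence
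\begin{equation}\label{trace}
\int_{I_n}\phi(w^*(t,y))\,dt\le\int_{I_n}\Psi(2t-y)\,dt=2\|\Psi\|_1\le2C'\Phi(2n+2).
\end{equation}

We may suppose that $|w(2n,y)|\ge\ell>|w(2n+2,y)|$, since otherwise there is nothing to prove. Let $t_*$ be the last time in $I_n$ at which $|w(t,y)|=\ell$. On $[t_*,2n+2]$ we have $\phi(w(t,y))\le\ell^q$. Integrating \eqref{wt} over this interval and using \eqref{trace}, we get
$$\ell-|w(2n+2,y)|\le2B\ell^q+2BC'\Phi(2n+2).$$
The lemma holds with $C_2=2BC'$. \qed

\subsection{Proof of part (ii)}\hfill

In this subsection, remainders that are functions of $y$ are measured in $L^2$, and constants may depend on the solution. Let $\vartheta:=\min(1,\kappa\nu)$ and $f_n:=w^\flat(2n)$.

\underline{Averaging over one period.} Put
$$\mathcal G_0(t,f)(y):=\alpha_0\,a(y-t)\,\sg{\tfrac12(f-R_tf)(y)}^q .$$
If $\|f\|_\infty\le M$ and $\|\tilde f\|_\infty\le M$, then
\begin{equation}\label{lipG}
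\|\mathcal G_0(t,f)-\mathcal G_0(t,\tilde f)\|_2\le CM^{q-1}\|f-\tilde f\|_2 .
\end{equation}
Let $t\in I_n$. By the Lipschitz property of $g$, its expansion at $0$, and \eqref{dec},
$$-w_t(t)=\mathcal G(t,w^\flat(t))+O(n^{-\nu-2})=\mathcal G_0(t,w^\flat(t))+O(n^{-\nu-1-\vartheta}).$$
In particular $w_t=O(n^{-\nu-1})$ on $I_n$. By \eqref{dec} again, $w^\flat(t)-f_n=O(n^{-\nu-1})$. Applying \eqref{lipG} with $M=Dn^{-\nu}$, we may therefore replace $w^\flat(t)$ by $f_n$ in $\mathcal G_0$, at a cost $O(n^{-\nu-2})$.

We integrate over $I_n$ and substitute $x=y-t$. This gives
$$f_{n+1}=f_n-\mathcal A(f_n)+O(n^{-\nu-1-\vartheta}),$$
where
$$\mathcal A(f):=\alpha_0\int_{-1}^1a(x)\sg{\Delta_xf}^q\,dx,\qquad\Delta_xf(y):=\frac{f(y)-f(y-2x)}2 .$$
The rescaled functions $W_n:=n^\nu f_n$ lie in the convex set $\mathcal B:=\{f:\|f\|_\infty\le D\}$. Since $\mathcal A$ is homogeneous of degree $q$,
\begin{equation}\label{Wn}
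W_{n+1}=W_n+\frac1n\Gamma(W_n)+O(n^{-1-\vartheta}),\qquad\Gamma(f):=\nu f-\mathcal A(f).
\end{equation}
By \eqref{lipG}, the map $\Gamma$ is bounded and Lipschitz on $\mathcal B$ for the $L^2$ norm.

\underline{A Lyapunov functional.} The change of variables $(x,y)\mapsto(-x,y-2x)$ preserves the measure $a(x)\,dx\,d\mu(y)$ and changes the sign of $\Delta_xf(y)$. Hence, for bounded $f$ and $h$,
$$\langle\mathcal A(f),h\rangle=\alpha_0\int_{-1}^1a(x)\big\langle\sg{\Delta_xf}^q,\Delta_xh\big\rangle\,dx .$$
It follows that $\langle\Gamma(f),h\rangle$ is the derivative at $f$, in the direction $h$, of
$$\mathcal V(f):=\frac\nu2\|f\|_2^2-\frac{\alpha_0}{q+1}\int_{-1}^1a(x)\|\Delta_xf\|_{q+1}^{q+1}\,dx .$$
Taking $h=f$ and using $\nu(q-1)=1$, we also find
\begin{equation}\label{euler}
(q+1)\mathcal V(f)-\langle\Gamma(f),f\rangle=\tfrac12\|f\|_2^2 .
\end{equation}

\underline{Convergence.} Write $\Gamma_n=\Gamma(W_n)$. Taylor's formula on the segment $[W_n,W_{n+1}]\subset\mathcal B$, together with \eqref{Wn}, gives
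$$\mathcal V(W_{n+1})-\mathcal V(W_n)=\frac1n\|\Gamma_n\|_2^2+O(n^{-1-\vartheta}).$$
The errors are summable and $\mathcal V$ is bounded on $\mathcal B$. So $\sum\|\Gamma_n\|_2^2/n<\infty$, and $\mathcal V(W_n)$ converges.

Next, \eqref{Wn} gives $\|\Gamma_{n+1}-\Gamma_n\|_2\le C/n$. Fix $\eta>0$. If $\|\Gamma_n\|_2\ge2\eta$, then $\|\Gamma_j\|_2\ge\eta$ for $n\le j\le(1+\eta/C)n$. These indices contribute at least $\eta^2\ln(1+\eta/C)$ to the series, which is impossible for large $n$. Thus $\Gamma_n\to0$ in $L^2$.

By \eqref{euler}, $\|W_n\|_2$ converges. By \eqref{dec}, so does $n^\nu\|w(2n)\|_2$. Since $E_2(t)=\|w(t)\|_2^2$ is monotone, $t^{2\nu}E_2(t)$ has a finite limit. This limit is positive by part (i). \qed

\section{Proof of Theorem \ref{power}}\label{s-power}

In this section $g(s)=\sg s^q$.

\subsection{Data in $X_\infty$}\label{s-bdd}\hfill

For $M\ge1$, the function $g_M(s):=\min(|s|,M)^{q-1}s$ satisfies $\mathbf{(G_q)}$ and the expansion required in Theorem \ref{exact}(ii).

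A strong solution is bounded in $X_\infty$, so it solves \eqref{wave} with feedback $g_M$ for large $M$. By Proposition \ref{wp}, it then satisfies $|z_t|\le\|Z_0\|_\infty$. Hence any $M\ge\max(1,\|Z_0\|_\infty)$ is suitable.

Now let $Z_0\in X_\infty$ and $M=\max(1,\|Z_0\|_\infty)$. By mollifying $w(0)$ on $\T$, we approximate $Z_0$ in $X_2$ by data in $Y_2$ whose $X_\infty$ norm is at most $M$. The flows of $g$ and $g_M$ agree on these data, and both are continuous on $X_2$. So they agree on $Z_0$, and Theorem \ref{exact} with $p=\infty$ gives the result.

\subsection{Finite energy data: the key smoothing estimate}\hfill

\begin{Lemma}\label{smooth}
Suppose that $a\ge a_0>0$ almost everywhere. For all $T,r>0$ there is $C$ such that every strong solution with $\|Z_0\|_2\le r$ satisfies $\|Z(T)\|_\infty\le C$.
\end{Lemma}

\noindent{\it End of the proof of Theorem \ref{power} assuming Lemma \ref{smooth}.}
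Closed balls of $X_\infty$ are closed in $X_2$, and $Y_2$ is dense in $X_2$. So the lemma shows that $Z(T)\in X_\infty$ for all $Z_0\in X_2$ and $T>0$. If $Z_0\ne0$, then $Z(T)\ne0$ for small $T$, by continuity. It remains to apply Section \ref{s-bdd} to the datum $Z(T)$. \qed

\subsection{Proof of Lemma \ref{smooth}}\hfill

For a strong solution, $w$ is continuous and bounded, all the norms $\|w(t)\|_p$ are nonincreasing, and $w_t=-a(y-t)\sg v^q$. Write $w_0=w(0)$. The constants $C$ below depend only on $a$, $q$ and $p$.

\underline{Dissipation and flux.} Let $p>1$, and let $J\subset\R$ be a bounded interval centered at $t$. The symmetry $y\mapsto2t-y$ of $J$ gives, for almost every $t$,
\begin{equation}\label{sym}
\int_J\partial_t|w|^p\,dy=-\frac p2\int_Ja(y-t)\sg v^q\big(\sg w^{p-1}-\sg{w^*}^{p-1}\big)\,dy\le0 .
\end{equation}
For $p\ge2$ and real $s,s'$ we have
$$(s-s')\big(\sg s^{p-1}-\sg{s'}^{p-1}\big)\ge\tfrac12\big(|s|^{p-2}+|s'|^{p-2}\big)(s-s')^2,$$
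because the two sides differ by $\frac12(|s|^{p-2}-|s'|^{p-2})(s^2-s'^2)\geq0$. Taking $J=[t-1,t+1]$ in \eqref{sym}, we deduce
\begin{equation}\label{diss}
a_0\int_0^1\!\!\int_\T|v|^{q+1}|w|^{p-2}\,d\mu\,dt\le\|w_0\|_p^p\qquad(p\ge2).
\end{equation}

Next, represent a point of $\T$ by $y\in[1,3)$. For $t\in[0,1]$ put
$$\Theta(t):=\int_{2t-y}^y|w(t,y')|^p\,dy'.$$
This function is Lipschitz and nonnegative, and $\Theta(0)\le6\|w_0\|_p^p$. By \eqref{sym}, $\Theta'(t)\le-2|w^*(t,y)|^p$. Hence
\begin{equation}\label{flux}
\int_0^1|w^*(t,y)|^p\,dt\le3\|w_0\|_p^p\qquad(y\in\T,\ p>1).
\end{equation}

\underline{A gain of integrability.} Let $p\ge2$ and $\eta:=\min(1,q-1)$. If $|w^*|\le|w|/2$, then $|v|\ge|w|/4$. Treating separately the case $|w|\le1$, and then the cases $|w^*|\le|w|/2$ and $|w^*|>|w|/2$, we obtain
\begin{equation}\label{three}
|w|^{p+\eta}\le1+4^{q+1}|v|^{q+1}|w|^{p-2}+4|w|^{p-1}|w^*|^2 .
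\end{equation}
Since $|v|^q\le1+|v|^{q+1}$, we have for almost every $y$
$$\sup_{0\le t\le1}|w(t,y)|^{p-1}\le|w_0(y)|^{p-1}+(p-1)\|a\|_\infty\int_0^1|w|^{p-2}\big(1+|v|^{q+1}\big)\,dt .$$
By \eqref{diss}, the integral of the right-hand side over $\T$ is at most $C(1+\|w_0\|_p^p)$.

We now integrate \eqref{three} over $[0,1]\times\T$. The second term is controlled by \eqref{diss}. The third is controlled by the preceding bound and by \eqref{flux} with exponent $2$. As $\|w(t)\|_{p+\eta}$ is nonincreasing, we find
\begin{equation}\label{gain}
\tau\|Z(\tau)\|_{p+\eta}^{p+\eta}\le C\big(1+\|Z_0\|_p^p\big)\big(1+\|Z_0\|_2^2\big)\qquad(0<\tau\le1).
\end{equation}

\underline{From $X_q$ to $X_\infty$.} If $|w^*|\le|w|/2$, then $v$ has the sign of $w$ and $|v|\ge|w|/4$. Otherwise $|w|$ and $|v|$ are both at most $2|w^*|$. In either case, with $c=4^{-q}a_0$,
$$\partial_t|w|\le-c|w|^q+C|w^*|^q .$$
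So, for almost every $y$, the function
$$\zeta(t):=|w(t,y)|-C\int_0^t|w^*(s,y)|^q\,ds$$
satisfies $\zeta'\le-c\max(\zeta,0)^q$. This forces $\zeta(\tau)\le(c(q-1)\tau)^{-1/(q-1)}$, whatever the value of $\zeta(0)$. Using \eqref{flux} with exponent $q$, we get
\begin{equation}\label{last}
\|Z(\tau)\|_\infty\le C\tau^{-1/(q-1)}+C\|Z_0\|_q^q\qquad(0<\tau\le1).
\end{equation}

\underline{Conclusion.} Problem \eqref{wave} is autonomous, so \eqref{gain} and \eqref{last} apply from any initial time. Choose an integer $n\ge0$ with $2+n\eta\ge q$, and let $\tau=\min(1,T/(n+1))$. Applying \eqref{gain} $n$ times bounds $\|Z(n\tau)\|_q$ in terms of $r$ and $T$. Then \eqref{last} bounds $\|Z((n+1)\tau)\|_\infty$, and hence $\|Z(T)\|_\infty$. \qed

\end{document}
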